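\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Pointwise convergence of holomorphic functions]{Pointwise Convergence of Holomorphic Functions of Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of holomorphic functions that converges at every point of an open set in $\C^n$ converges locally uniformly off a closed nowhere dense \emph{exceptional set}. For $n=1$, Lavrentiev described these sets by a condition on portions of closed sets. Krantz asked for a characterization when $n\geq2$. We characterize exceptional sets by the existence of a suitable increasing cover by compact sets, and prove that the logical form of this answer cannot be simplified: for every $n\geq2$, the exceptional subsets of $\C^n$ form a $\Sig$-complete family. In particular, there is no criterion of Lavrentiev's type. We also construct a closed set that is not exceptional, although in every ball it agrees with an exceptional set. The limit functions, by contrast, admit a criterion in terms of portions in every dimension.
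\end{abstract}
\maketitle

\section{Preliminaries}

Let $D$ be an open subset of $\C^n$ and let $\OO(D)$ be the space of holomorphic functions on $D$. Suppose that a sequence $(f_j)$ in $\OO(D)$ has a finite limit at every point. Its \textbf{exceptional set} consists of the points having no neighborhood on which the convergence is uniform. By Vitali's theorem, these are the points having no neighborhood on which $(f_j)$ is uniformly bounded. The exceptional set is closed in $D$, and it is nowhere dense by Osgood's argument \cite{O}. A set that arises in this way is called \emph{exceptional in $D$}, or just \emph{exceptional} if $D=\C^n$. The two problems considered here go back to Montel \cite{M} in the case of one variable: to describe the exceptional sets, and to describe the limit functions.

For a compact set $K\subseteq D$, write $\|h\|_K=\sup_K|h|$ and
\[
\widehat K_D=\{z\in D:|h(z)|\leq\|h\|_K\text{ for all }h\in\OO(D)\}.
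\]
When $D=\C^n$, this is the polynomial hull $\widehat K$. A \textbf{portion} of a relatively closed set $F\subseteq D$ is a set $F\cap\overline B$, where $B$ is an open ball that meets $F$ and $\overline B\subseteq D$. By Baire's theorem, if countably many closed sets cover $F\neq\emptyset$, then one of them contains a portion of $F$.

Planar exceptional sets were described by Hartogs and Rosenthal \cite{HR} and by Lavrentiev \cite{L}; see also \cite{Si,St}. In terms of hulls, Lavrentiev's answer may be put as follows. (A proof of this formulation is included in Corollary \ref{plane}.)

\begin{theorem}\label{lav}
A closed set $E\subseteq\C$ is exceptional if and only if
\begin{enumerate}
\item[(L1)] $\widehat L\cap E=\emptyset$ for every compact set $L$ disjoint from $E$, and
\item[(L2)] every nonempty closed set $F\subseteq E$ has a portion $P$ with $E\cap\inte\widehat P=\emptyset$.
\end{enumerate}
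\end{theorem}

Krantz \cite{Kr} took up the subject in several variables. He proved Osgood's theorem there and, in his concluding remarks, asked for a sharp characterization of the exceptional set. Our main result answers this question.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] A relatively closed set $E\subseteq D$ is exceptional in $D$ if and only if $D$ is the union of an increasing sequence of compact sets $K_m$ such that every compact subset of $D\setminus E$ lies in some $K_m$, and no hull $(\widehat{K_m})_D$ has an interior point in $E$.
\item[(b)] If $n\geq2$, there is a closed set $E\subseteq\C^n$ that is not exceptional, although for every ball $B$ there is an exceptional set $E'$ with $E\cap B=E'\cap B$. This set satisfies \emph{(L1)} and \emph{(L2)}.
\item[(c)] If $n\geq2$, the family of exceptional subsets of $\C^n$ is $\Sig$-complete.
\end{enumerate}
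\end{theorem}

In (c), the closed subsets of $\C^n$ carry the Effros Borel structure, generated by the families $\{E:E\cap U\neq\emptyset\}$ with $U$ open. A $\Sig$ set is a projection of a coanalytic set. It is \emph{complete} if every $\Sig$ subset of $\N^{\N}$ is its preimage under a Borel map; see \cite{Ke}. Complete $\Sig$ families defined by increasing unions were found in harmonic analysis by Becker, Kahane and Louveau \cite{BKL}.

Part (a) is elementary, and most of the work lies in (b) and (c). They show that the criterion in (a) cannot be localized and that its quantifier over covers cannot be dispensed with (Remark \ref{nocrit}). For sets lying in a real algebraic hypersurface the difficulty disappears, and (L1) alone is necessary and sufficient (Proposition \ref{tame}).

Limit functions in one variable were studied by Lavrentiev \cite{L}, Keldysh and Mergelyan, and later in \cite{DM,Da,Dv}. The harmonic analog is treated in \cite{GG}. Call a function $f$ \emph{regular} on a compact set $K$ if $f|_K$ is bounded and Borel, and $\int f\,d\mu=0$ for every complex Borel measure $\mu$ on $K$ that annihilates the polynomials. Recall that a \emph{Baire-1} function is a pointwise limit of a sequence of continuous functions. Unlike the first of Montel's problems, the second has a local answer in every dimension.

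\begin{theorem}\label{limits}
For a function $f:D\to\C$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is the pointwise limit of a sequence of polynomials.
\item[(b)] $f$ is the pointwise limit of a sequence in $\OO(D)$.
\item[(c)] Every point of $D$ has a neighborhood $U$ on which $f$ is the pointwise limit of a sequence in $\OO(U)$.
\item[(d)] $f$ is Baire-1, and every nonempty relatively closed subset of $D$ has a portion $P$ such that $f$ is regular on $\widehat P$.
\end{enumerate}
\end{theorem}

Throughout, $\N=\{1,2,\dots\}$, $B(z,r)$ is an open ball, and $P(K)$ is the closure of the polynomials in $C(K)$. Polynomials are holomorphic unless they are called real. The initial segment of length $j$ of a sequence $u$ is $u|j$, and $ur$ is the finite sequence $u$ followed by $r$. The hull of a planar compact set is obtained by adding the bounded components of its complement. Janiszewski's theorem therefore gives
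\begin{equation}\label{jan}
\widehat{Y_1\cup Y_2}=\widehat{Y_1}\cup\widehat{Y_2}\quad\text{for disjoint compact sets }Y_1,Y_2\subseteq\C;
\end{equation}
see also \cite[Proposition 3.12]{ALM}.

\section{Limits of holomorphic functions}

This section contains the proof of Theorem \ref{limits}. The first lemma is the classical passage from portions to countable covers.

\begin{lemma}\label{cover}
Let $F_0$ be closed in $D$ and let $\mathcal H$ be a family of sets. If every nonempty relatively closed set $F\subseteq F_0$ has a portion contained in a member of $\mathcal H$, then countably many members of $\mathcal H$ cover $F_0$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the open balls $B$ for which $F_0\cap B$ has such a cover. By Lindel\"of's theorem, $F_0\cap U$ has one too. If $F=F_0\setminus U$ were nonempty, some portion $F\cap\overline B$ would lie in a member of $\mathcal H$. Then $B\subseteq U$, although $B$ meets $F$.
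\end{proof}

Next we turn a countable cover into an increasing one. A related planar statement \cite[Theorem 3.13]{ALM} rests on \eqref{jan}, which fails in higher dimensions.

\begin{lemma}\label{sep}
Let $H_1,H_2,\dots$ be polynomially convex compact subsets of $\C^n$. Then $\bigcup_iH_i$ is the union of an increasing sequence of compact sets $K_m$ with the following property. Each $K_m$ is a finite disjoint union of polynomially convex compact sets $C$, each of which lies in some $H_i$ and satisfies $\chi_C\in P(K_m)$.
\end{lemma}

\begin{proof}
By polynomial convexity and Lindel\"of's theorem, there are polynomials $p_{i,l}$ such that $H_i=\bigcap_{l\in\N}\{\re p_{i,l}\leq0\}$. For $s=(l_1,\dots,l_r)$, $r\geq0$, let $C_{s,m}$ be the set of $x\in H_{r+1}$ such that, for every $i\leq r$,
\[
\re p_{i,l}(x)\leq0\quad(l<l_i)\qquad\text{and}\qquad\re p_{i,l_i}(x)\geq1/m.
\]
This set is compact and polynomially convex. Let $I_m$ be the set of sequences of length at most $m$ with entries at most $m$, and put $K_m=\bigcup_{s\in I_m}C_{s,m}$. These sets increase. Given $x\in\bigcup_iH_i$, let $r+1$ be the least index with $x\in H_{r+1}$. For $i\leq r$, let $l_i$ be the least $l$ with $\re p_{i,l}(x)>0$. Then $x\in C_{s,m}\subseteq K_m$ for large $m$.

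Fix $m$. Suppose that $S\subseteq K_m$, $\chi_S\in P(K_m)$, and $p$ is a polynomial whose real part takes no value in $(0,1/m)$ on $S$. Then
\begin{equation}\label{idem}
\chi_{S\cap\{\re p\geq1/m\}}\in P(K_m).
\end{equation}
Indeed, Runge's theorem gives polynomials $q_j$ converging uniformly on $p(S)$ to the characteristic function of $\{\re\zeta\geq1/m\}$. The functions $\chi_S\cdot(q_j\circ p)$ then converge uniformly on $K_m$ to the function in \eqref{idem}.

For $s\in I_m$, let $S_s$ be the union of the sets $C_{s',m}$, where $s'\in I_m$ extends or equals $s$. Thus $S_\emptyset=K_m$, and $S_s=C_{s,m}$ if $s$ has length $m$. If $s$ has length $r<m$, then
\[
S_s=C_{s,m}\cup S_{s1}\cup\dots\cup S_{sm}.
\]
We have $\re p_{r+1,l}\geq1/m$ on $S_{sl}$, while $\re p_{r+1,l}\leq0$ on $C_{s,m}$ and on $S_{sl'}$ for $l'>l$. Hence this union is disjoint. If $\chi_{S_s}\in P(K_m)$, then splitting off $S_{s1},\dots,S_{sm}$ one at a time by \eqref{idem} shows that each term of the union has its characteristic function in $P(K_m)$. Induction on $r$ completes the proof.
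\end{proof}

The following argument uses continuous approximants that are bounded on each of countably many compact sets, and then takes convex combinations. This device for handling unbounded Baire-1 functions is taken from Leung and Tang \cite{LT}.

\begin{lemma}\label{block}
Let $f$ be Baire-1 on $D$. If $D$ is the union of an increasing sequence of compact sets $K_m$ on which $f$ is regular, then $f$ is a pointwise limit of polynomials.
\end{lemma}

\begin{proof}
The function $\varphi(x)=\min\{m+\|f\|_{K_m}:x\in K_m\}$ is lower semicontinuous, bounded on each $K_m$, and at least $1+|f|$. Choose continuous functions $\varphi_j\geq1$ increasing to $\varphi$, and continuous functions $u_j$ converging pointwise to $f$. Put $g_j=u_j\varphi_j/\max(\varphi_j,|u_j|)$. Then $g_j$ is continuous, $|g_j|\leq\varphi$, and $g_j\to f$ pointwise.

By dominated convergence, $\int g_j\,d\mu\to0$ for every measure $\mu$ on $K_m$ that annihilates $P(K_m)$. That is, $(g_j)$ is weakly null in $C(K_m)/P(K_m)$. Mazur's theorem yields a convex combination $h_m$ of $g_m,g_{m+1},\dots$ and a polynomial $p_m$ with $\|h_m-p_m\|_{K_m}<1/m$. Since $h_m\to f$ pointwise, so does $p_m$.
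\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Clearly (a) implies (b), and (b) implies (c). Assume (c). Patching the local sequences by a locally finite partition of unity shows that $f$ is Baire-1. Given a relatively closed set $F\neq\emptyset$, choose an open ball $U\subseteq D$ that meets $F$ and on which $f$ is the limit of functions $f_j\in\OO(U)$. By Taylor approximation on smaller balls, we may take the $f_j$ to be polynomials. By Baire's theorem, they are uniformly bounded on a portion $P=F\cap\overline B$ with $\overline B\subseteq U$, and hence on $\widehat P\subseteq\overline B$. Dominated convergence shows that $f$ is regular on $\widehat P$. Thus (d) holds.

Assume (d). By Lemma \ref{cover}, $D$ is a countable union of polynomially convex compact sets $H_i$ on which $f$ is regular. Take $K_m$ as in Lemma \ref{sep}. If a measure $\mu$ on $K_m$ annihilates the polynomials, then so does $\chi_C\mu$ for each of the pieces $C$, because $\chi_C\in P(K_m)$. Therefore $\int_Cf\,d\mu=0$ for each $C$. So $f$ is regular on $K_m$, and Lemma \ref{block} gives (a).
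\end{proof}

\section{Characterization of exceptional sets}

We now prove the general criterion and examine two cases in which it simplifies. A sequence $(K_m)$ with the properties in Theorem \ref{main}(a) will be called \emph{adapted to $E$}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $E$ be the exceptional set of $(f_j)$. Choose increasing compact sets $X_m\subseteq D$ whose interiors cover $D$, and put
\[
K_m=\{z\in X_m:\sup\nolimits_j|f_j(z)|\leq m\}.
\]
These sets increase to $D$. Every compact subset of $D\setminus E$ lies in one of them, since $(f_j)$ is locally bounded off $E$. As $|f_j|\leq m$ on $(\widehat{K_m})_D$, the interior of this hull misses $E$.

Conversely, let $(K_m)$ be adapted to $E$. We may assume that $E\neq\emptyset$. List the rational open balls in $D$ that meet $E$ as $(B_m)$, repeating each infinitely often. Choose $x_m\in B_m\setminus(\widehat{K_m})_D$. A high power of a suitable function gives $f_m\in\OO(D)$ with $\|f_m\|_{K_m}\leq1/m$ and $|f_m(x_m)|\geq m$. Then $f_m\to0$ pointwise on $D$ and locally uniformly off $E$, while $(f_m)$ is unbounded on every open set that meets $E$.
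\end{proof}

\begin{corollary}\label{plane}
Every exceptional subset of $\C^n$ satisfies \emph{(L1)} and \emph{(L2)}. For closed subsets of $\C$, the converse holds.
\end{corollary}

\begin{proof}
Let $(K_m)$ be adapted to $E$. Every nonempty closed set has a portion in some $K_m$, which gives (L2). If $L$ is compact and disjoint from $E$, then $L+B(0,\varepsilon)\subseteq K_m$ for some $\varepsilon>0$ and $m$. Hulls commute with translations, so $\widehat L\subseteq\inte\widehat{K_m}$. This gives (L1).

Suppose that $\emptyset\neq E\subseteq\C$ satisfies both conditions. By Lemma \ref{cover}, $E$ is covered by polynomially convex compact sets $H_i$ whose interiors miss $E$. Let $K_m'$ be the sets given by Lemma \ref{sep}. They are polynomially convex by \eqref{jan}. Their interiors miss $E$, because the pieces $C$ are disjoint. Choose increasing compact sets $L_m\subseteq\C\setminus E$ whose interiors cover $\C\setminus E$, and put $K_m=(K_m'\cap E)\cup L_m$. By \eqref{jan}, $\widehat{K_m}\subseteq K'_m\cup\widehat{L_m}$. Since $\widehat{L_m}$ is closed and misses $E$, the sequence $(K_m)$ is adapted to $E$.
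\end{proof}

\begin{proposition}\label{tame}
Let $E\subseteq\C^n$ be closed and contained in the zero set of a nonzero real polynomial $g$ on $\R^{2n}$. Then $E$ is exceptional if and only if it satisfies \emph{(L1)}.
\end{proposition}

\begin{proof}
Only sufficiency remains to be proved. Let $d=\deg g$, and choose $v\in\R^{2n}$ such that the constant $\partial_v^dg$ is nonzero. The $\sigma$-compact sets
\[
A_r=\{x:\partial_v^jg(x)=0\text{ for }j<r,\ \partial_v^rg(x)\neq0\},\qquad0\leq r\leq d,
\]
cover $\C^n$. If $K$ is a compact subset of $A_r$, Taylor's formula shows that $K+tv$ misses $E$ for all sufficiently small $t>0$. Compact subsets of $\C^n\setminus E$ have the same property, and it is preserved by finite unions. Hence there are compact sets $K_m$ with this property that increase to $\C^n$ and eventually contain any given compact subset of $\C^n\setminus E$. By (L1), $\widehat{K_m}+tv$ misses $E$ for small $t>0$. An interior point of $\widehat{K_m}$ belongs to $\widehat{K_m}+tv$ for all small $t$, so it is not in $E$.
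\end{proof}

The last lemma of the section reduces parts (b) and (c) of Theorem \ref{main} to two variables.

\begin{lemma}\label{product}
Let $E\subseteq\C^2$ be closed and let $n>2$. Then $E$ is exceptional if and only if $E\times\C^{n-2}$ is exceptional.
\end{lemma}

\begin{proof}
One direction follows by adding dummy variables. Let $(f_j)$ have exceptional set $E\times\C^{n-2}$. For $m\in\N$ and a rational ball $B$ meeting $E$, the set
\[
\{\zeta\in\C^{n-2}:|f_j(x,\zeta)|\leq m\text{ for all }x\in B\text{ and all }j\}
\]
is closed and has empty interior. Choose $\zeta$ outside all of these sets. The exceptional set of $(f_j(\cdot,\zeta))$ is then $E$.
\end{proof}

\section{Construction of sets in two variables}

In this section, a sequence of planar graphs is assembled into one closed subset of $\C^2$, with coordinates $(z,w)$. The graphs lie in the $z$-plane, and each of them is placed over its own disc in the $w$-plane. The discs come from a variant of Lavrentiev's example of a compact set all of whose portions separate the plane (see \cite{Da}).

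\begin{lemma}\label{gamma}
There are a compact set $\Gamma\subseteq\C$, with boundary $\Lambda$, and open discs $\Delta_1,\Delta_2,\dots$ such that
\begin{enumerate}
\item[(a)] $\inte\Gamma=\bigcup_k\Delta_k$;
\item[(b)] $\Gamma$ is the intersection of a decreasing sequence of sets $\Gamma_j$, each a finite union of pairwise disjoint closed discs, and any two of the $\Delta_k$ lie in different discs of $\Gamma_j$ for large $j$;
\item[(c)] every open set meeting $\Lambda$ contains $\overline{\Delta_k}$ for infinitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each disc of $\Gamma_j$ will have a \emph{core}, which is a concentric open disc of smaller radius. Start with one closed disc and any core. To obtain $\Gamma_{j+1}$, treat each disc $B$ of $\Gamma_j$, with core $\Delta$, as follows. Choose finitely many disjoint closed discs of diameter less than $1/j$ in $B\setminus\overline\Delta$, so that every point of $\partial\Delta$ is within $1/j$ of one of them. Give each of these new discs a core. Then shrink $B$ concentrically, keeping the core $\Delta$, until it misses the new discs and its radius exceeds that of $\Delta$ by less than $1/j$.

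Let $\Gamma=\bigcap_j\Gamma_j$, and let $(\Delta_k)$ enumerate the cores. Then (b) holds. Consider a nested sequence of discs, one from each $\Gamma_j$. Either the core is eventually a fixed $\Delta_k$ and the intersection is $\overline{\Delta_k}$, or the core changes infinitely often and the intersection is a point. This proves (a). In the second case, infinitely many cores shrink to the point. Infinitely many cores also shrink to any given point of $\partial\Delta_k$, by construction. This proves (c).
\end{proof}

Note that $\Gamma$ is polynomially convex and that $\partial\Delta_k\subseteq\Lambda$. Call a sequence $(e_k)$ of arbitrary objects \emph{densely distributed} if, for each $k$, every open set meeting $\Lambda$ contains some $\overline{\Delta_l}$ with $e_l=e_k$. Every nonempty countable set can be listed in this way. Indeed, by (c), we can assign a fresh index $l$ in turn to each pair consisting of an element of the set and a rational disc meeting $\Lambda$, and fill the unused indices arbitrarily.

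Write $\C\setminus\Gamma$ as the union of a locally finite family of closed dyadic squares with disjoint interiors, and let $\Theta$ be the union of these interiors. The open squares, the vertices, and the open segments into which the vertices divide the sides form a countable partition of $\C\setminus\Gamma$. Exhausting its members by compact convex sets, we obtain compact sets $M_m$ increasing to $\C\setminus\Gamma$, each a finite disjoint union of compact convex sets. Moreover, $\inte M_m\subseteq\Theta$, and every compact subset of $\Theta$ lies in some $M_m$.

\begin{definition}
Let $Z\subseteq\C$ be closed. By a \emph{planar tree} we mean a connected finite union of closed segments and half-lines that contains no simple closed curve. A \emph{wall over $Z$} is a union $W=W'\cup W''$ of a bounded planar tree $W'$ and an unbounded planar tree $W''$ such that
\begin{enumerate}
\item[(a)] $W'\cap W''=W\cap Z$, and this set is finite and nonempty;
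\item[(b)] each of its points is the center of a disc that meets $W'$ in the upper vertical radius and $W''$ in the lower vertical radius.
\end{enumerate}
The points of $W\cap Z$ are the \emph{gates} of $W$.
\end{definition}

Let $(W_k)$ be a sequence each term of which is either empty or a wall over $Z$. The \emph{associated set} is the closed set $E\subseteq\C^2$ defined by
\begin{equation}\label{assoc}
\C^2\setminus E=(\C\times\Theta)\cup\bigcup_k\big((\C\setminus W_k)\times\Delta_k\big).
\end{equation}
We give a sufficient condition and then a necessary condition for $E$ to be exceptional.

\begin{lemma}\label{suff}
Suppose that
\begin{enumerate}
\item[(a)] each $z\notin Z$ has a neighborhood that meets only those $W_k$ which contain $z$;
\item[(b)] there are a set $S\subseteq Z$ containing a gate of every nonempty $W_k$, and radii $\rho_c>0$, such that each point of $Z$ lies in only finitely many of the discs $B(c,\rho_c)$, $c\in S$.
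\end{enumerate}
Then the associated set $E$ is exceptional.
\end{lemma}

\begin{proof}
Let $J_m=\{z\in\C:|z|\leq m\}$. With the convention $\dist(z,\emptyset)=\infty$, define compact sets
\begin{align*}
L_{k,m}&=\{z\in J_m:\dist(z,W_k)\geq1/m\},\\
Z'_m&=(Z\cap J_m)\setminus\bigcup_{c\in S}\{z:0<|z-c|<\rho_c/m\},\\
Z''_m&=\{z\in J_m:\dist(z,Z)\geq1/m\}\cap\bigcap_k(W_k\cup L_{k,m}).
\end{align*}
By (a) and (b), the sets $Z_m=Z_m'\cup Z_m''$ increase to $\C$. Hence the compact sets
\[
K_m=(Z_m\times\Gamma)\cup(J_m\times M_m)\cup\bigcup_{k\leq m}(L_{k,m}\times\overline{\Delta_k})
\]
increase to $\C^2$. Since \eqref{assoc} is a disjoint union of open sets, every compact subset of $\C^2\setminus E$ lies in some $K_m$.

By \eqref{jan}, $\widehat{K_m}\subseteq\C\times(\Gamma\cup M_m)$. The interior of $\Gamma\cup M_m$ lies in $\Theta\cup\bigcup_k\Delta_k$. So an interior point of $\widehat{K_m}$ belonging to $E$ must lie in some $W_k\times\Delta_k$. Fix $m$ and $k$ with $W=W_k\neq\emptyset$, and put $Y=Z_m\cup L_{k,m}$. The following two claims exclude such a point.

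\smallskip
\noindent\textbf{Claim 1.} If $(z_0,w_0)\in\widehat{K_m}$ and $w_0\in\Delta_k$, then $z_0\in\widehat Y$.

Choose $j$ so large that $\Gamma_j$ misses $M_m$, and the disc $B$ of $\Gamma_j$ containing $\Delta_k$ contains no other $\Delta_l$ with $l\leq m$. Then $K_m\cap(\C\times B)\subseteq Y\times B$. If $z_0\notin\widehat Y$, there is a polynomial $q$ with $\|q\|_Y\leq1$ and $|q(z_0)|\geq4$. By Runge's theorem, there is a polynomial $g$ with $|g-1|\leq1/2$ on $B$ and $|g|\leq1/\|q\|_{J_m}$ on $(\Gamma_j\setminus B)\cup M_m$. Then $|q(z)g(w)|$ is at most $3/2$ on $K_m$ and at least $2$ at $(z_0,w_0)$, a contradiction.

\smallskip
\noindent\textbf{Claim 2.} $W\cap\inte\widehat Y=\emptyset$.

Let $c\in S$ be a gate of $W$. The sets
\[
Y_1=L_{k,m}\cup(Z'_m\setminus\{c\}),\qquad Y_2=(Z_m''\cap W)\cup\{c\}
\]
are compact and disjoint, and they cover $Y$. The set $Y_2$ is the disjoint union of $\{c\}$ and compact subsets of the two planar trees. None of these separates the plane, so \eqref{jan} gives $\widehat Y\subseteq\widehat{Y_1}\cup Y_2$. As $Y_2$ is nowhere dense, $\inte\widehat Y\subseteq\widehat{Y_1}$.

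The gates are endpoints of both trees. Thus $W_0=(W\setminus Z)\cup\{c\}$ is connected. It is unbounded and misses $Y_1$, so it misses $\widehat{Y_1}$. Since $W_0$ is dense in $W$, the claim follows.

\smallskip
Therefore $(K_m)$ is adapted to $E$.
\end{proof}

Given a sequence $(K_m)$ in $\C^2$ and a point $c\in\C$, let $O(c)$ be the set of $w\in\Lambda$ such that
\begin{equation}\label{Oc}
[c-\delta,c+\delta]\times(\Lambda\cap B(w,\delta))\subseteq K_m\quad\text{for some }\delta>0\text{ and some }m.
\end{equation}
Here $[c-\delta,c+\delta]$ is a horizontal segment. The set $O(c)$ is open in $\Lambda$.

\begin{lemma}\label{nec}
Let $(W_k)$ be densely distributed, and let $(K_m)$ be adapted to the associated set $E$. Then $\bigcap_{c\in W\cap Z}O(c)=\emptyset$ for every nonempty term $W$ of $(W_k)$.
\end{lemma}

\begin{proof}
Otherwise, \eqref{Oc} holds for all gates $c$ of $W$ with the same $w$, $\delta$ and $m$. Choose $l$ with $W_l=W$ and $\overline{\Delta_l}\subseteq B(w,\delta)$. Since $\partial\Delta_l\subseteq\Lambda$, the maximum principle in the second variable gives
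\begin{equation}\label{bridge}
[c-\delta,c+\delta]\times\overline{\Delta_l}\subseteq\widehat{K_m}\quad\text{for every gate }c.
\end{equation}
For small $\eta\in(0,\delta)$, consider the bounded open set
\[
U=\{z:\dist(z,W')<\eta\}\setminus\bigcup_{c\in W\cap Z}\{z:|z-c|\leq\eta,\ \im z\leq\im c\}.
\]
In a fixed small disc about a gate $c$, it coincides with the half-strip $\{|\re(z-c)|<\eta,\ \im z>\im c\}$. Outside these discs, the points of $\partial U$ have distance $\eta$ from $W'$, whereas the points of $W''$ have greater distance from $W'$ if $\eta$ is small. Thus $U$ meets $W$, and $\partial U$ is the union of the segments $[c-\eta,c+\eta]$ and a compact set $L$ disjoint from $W$.

Let $\Delta$ be a closed disc in $\Delta_l$. The compact set $L\times\Delta$ misses $E$, so it lies in $K_{m'}$ for some $m'\geq m$. With \eqref{bridge}, this gives $\partial U\times\Delta\subseteq\widehat{K_{m'}}$. By the maximum principle in the first variable, $U\times\Delta\subseteq\widehat{K_{m'}}$. Hence $\widehat{K_{m'}}$ has an interior point in $W\times\Delta_l\subseteq E$, a contradiction.
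\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
First let $n=2$. Take $Z=\R$, and let $(q_a)$ enumerate the rationals in $(0,1)$. For $a,b\in\N$ and $x\in(a,a+1]$, put $\varepsilon=2^{-a-b}$. Let $W(a,b,x)$ consist of the line $\R-i\varepsilon$, the segment $[0,a+1]+i\varepsilon$, and the two vertical segments joining them through $q_a$ and $x$. This is a wall with gates $q_a$ and $x$.

Fix a densely distributed listing of the pairs $(a,b)$. Let $E$ be the set associated with the walls $W(a,b,a+q_b)$. For $N\in\N$, define $E_N$ in the same way, but use $W(a,b,a+1)$ whenever $a\geq N$. Then $E$ and $E_N$ agree on $\{\re z<N\}$.

Lemma \ref{suff} applies to $E_N$. Condition (a) holds because only finitely many different walls meet $\{|\im z|>\delta\}$ for each $\delta>0$. Condition (b) holds with $S=\{q_1,\dots,q_N\}\cup\N$ and $\rho_c=1$. So $E_N$ is exceptional.

Suppose that some $(K_m)$ were adapted to $E$. Baire's theorem in $(0,1)\times\Lambda$ gives an $a$ with $O(q_a)\neq\emptyset$. Baire's theorem in $(a,a+1)\times O(q_a)$ then gives a $b$ with $O(a+q_b)\cap O(q_a)\neq\emptyset$. This contradicts Lemma \ref{nec}. So $E$ is not exceptional.

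For $n>2$, take products with $\C^{n-2}$ and use Lemma \ref{product}. Finally, a compact subset of an open ball has its hull in that ball. Hence (L1) and (L2) pass from the sets $E_N$ to $E$.
\end{proof}

\section{Complexity of the family of exceptional sets}

It remains to prove Theorem \ref{main}(c). A \emph{tree on $\{0,1\}\times\N$} is a nonempty set $T$ of pairs $(a,b)\in\bigcup_{k\geq0}(\{0,1\}^k\times\N^k)$ that is closed under taking initial segments. Let
\[
p[T]=\{\xi\in\{0,1\}^{\N}:\text{for some }\eta\in\N^{\N},\ (\xi|k,\eta|k)\in T\text{ for all }k\}.
\]
Every $\Sig$ subset of $\N^{\N}$ has the form $\{x:\exists\xi\in\{0,1\}^\N\ \forall\eta\in\N^\N\ (x,\xi,\eta)\notin F\}$ with $F$ closed. Taking sections of the tree of $F$ shows that $\{T:p[T]\neq\{0,1\}^\N\}$ is $\Sig$-complete. We shall reduce this set to the family of exceptional sets. The real line of the preceding proof is replaced by a set of segments, each of which is approached along its whole length by smaller ones.

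Let $\mathcal A$ be the countable set of triples $(a,b,t)$, where $a\in\{0,1\}$, $b\in\N$, and $t$ is a finite binary sequence. Choose $\lambda_r=(a_r,b_r,t_r)\in\mathcal A$ and $x_r\in(-1,1)\setminus\{0\}$, $r\in\N$, so that $\{x_r:\lambda_r=\lambda\}$ is dense in $[-1,1]$ for every $\lambda\in\mathcal A$. Put $Q=[-2,2]+i[-2,2]$ and $\sigma=[-1,1]$. Let
\[
\phi_r(z)=x_r+2^{-r}i+\kappa_rz,
\]
where $0<\kappa_r\leq4^{-r-1}$ is so small that $0<|\re z|<1$ on $\phi_r(Q)$. The projections of the squares $\phi_r(Q)$ on the imaginary axis are pairwise disjoint.

For a finite sequence $u=(r_1,\dots,r_k)$ in $\N$, $k\geq0$, let $\phi_u=\phi_{r_1}\circ\dots\circ\phi_{r_k}$ and
\[
Q_u=\phi_u(Q),\qquad\sigma_u=\phi_u(\sigma),\qquad c_u=\phi_u(0),\qquad Z=\overline{\bigcup\nolimits_u\sigma_u}.
\]
Two squares $Q_u$ and $Q_v$ are nested if one index extends the other, and are disjoint otherwise. For each $\delta>0$, only finitely many of them have diameter greater than $\delta$. Also $Z=\sigma\cup\bigcup_r\phi_r(Z)\subseteq\inte Q$, and so $Z\cap Q_u=\phi_u(Z)$. A set of finite sequences is an \emph{antichain} if none of its members extends another.

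\begin{lemma}\label{walls}
For every nonempty finite antichain $e$, there is a wall $W(e)$ over $Z$ whose gates are the points $c_u$, $u\in e$. These walls can be chosen so that each $z\notin Z$ has a neighborhood meeting only those $W(e)$ which contain $z$.
\end{lemma}

\begin{proof}
Let $\zeta'=-2+2i$ and $\zeta''=2+2i$ be the upper corners of $Q$, and put $y_r=\im\phi_r(\zeta')$. Define polygonal paths in $Q$ by listing their vertices:
\begin{align*}
\gamma'_0&:\ \zeta',\ 2i,\ 0; & \gamma'_r&:\ \zeta',\ -1+2i,\ -1+iy_r,\ \phi_r(\zeta');\\
\gamma''_0&:\ \zeta'',\ 2-2i,\ -2i,\ 0; & \gamma''_r&:\ \zeta'',\ 1+2i,\ 1+iy_r,\ \phi_r(\zeta'').
\end{align*}
We define planar trees $A'(e)\ni\zeta'$ and $A''(e)\ni\zeta''$ in $Q$ by induction on the greatest length of a member of $e$. If $e=\{\emptyset\}$, they are $\gamma_0'$ and $\gamma_0''$. Otherwise, put $e_r=\{(r_2,\dots,r_k):(r,r_2,\dots,r_k)\in e\}$ and
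\[
A'(e)=\bigcup_{e_r\neq\emptyset}\big(\gamma_r'\cup\phi_r(A'(e_r))\big),\qquad
A''(e)=\bigcup_{e_r\neq\emptyset}\big(\gamma_r''\cup\phi_r(A''(e_r))\big).
\]

The paths $\gamma_0'$ and $\gamma_0''$ meet each other and $Z$ only at $0$, which they reach from above and from below, respectively. For $r\geq1$, finitely many paths $\gamma'_r$ form a planar tree, as do the corresponding paths $\gamma_r''$. These two trees are disjoint and miss $Z$. They meet each of the corresponding squares $\phi_r(Q)$ only at $\phi_r(\zeta')$ and $\phi_r(\zeta'')$, respectively. By induction, $A'(e)$ and $A''(e)$ are planar trees that meet each other and $Z$ exactly at the points $c_u$, $u\in e$, in the required manner. Attaching the half-line $\zeta''+[0,\infty)$ to $A''(e)$ produces the wall $W(e)$.

Let $B$ be a closed disc centered at $z$ and disjoint from $Z$. Every $Q_v$ meets $Z$, so only finitely many of them meet $B$. For each such $v$, the paths $\phi_v(\gamma_r')$ have only finitely many different intersections with $B$, because for large $r$ they differ only near $\sigma_v$. The same holds for the paths $\phi_v(\gamma_r'')$. Hence there are only finitely many different sets $W(e)\cap B$. They are closed, so a smaller disc about $z$ has the stated property.
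\end{proof}

For $u=(r_1,\dots,r_k)$, write
\[
a(u)=(a_{r_1},\dots,a_{r_k}),\qquad b(u)=(b_{r_1},\dots,b_{r_k}),\qquad t(u)=t_{r_k},
\]
with $t(\emptyset)=\emptyset$. Let $T$ be a tree on $\{0,1\}\times\N$. Call $u$ \emph{admissible} if $(a(u),b(u))\in T$ and, for $1\leq j\leq k$, the sequence $t(u|j)$ begins with $a(u|j)$ and is longer than $t(u|(j-1))$. A \emph{test} for $T$ is a set $\{u_t:t\in\{0,1\}^d\}$, where $d\in\N$, each $u_t$ is admissible, and $t(u_t)=t$. The condition on lengths makes every test an antichain.

Fix, independently of $T$, a densely distributed listing $(e_k)$ of all nonempty finite antichains. Let $W_k=W(e_k)$ if $e_k$ is a test for $T$, and let $W_k=\emptyset$ otherwise. The sequence $(W_k)$ is densely distributed. Denote its associated set by $E_T$.

\begin{lemma}\label{yes}
If $p[T]\neq\{0,1\}^\N$, then $E_T$ is exceptional.
\end{lemma}

\begin{proof}
Condition (a) of Lemma \ref{suff} holds by Lemma \ref{walls}. To verify (b), choose $\xi\notin p[T]$. Let $\mathcal U$ be the set of admissible $u$ for which $t(u)$ is an initial segment of $\xi$. Every test has a member in $\mathcal U$. Put $S=\{c_u:u\in\mathcal U\}$, and use the discs inscribed in the squares $Q_u$.

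Suppose that a point lies in $Q_u$ for infinitely many $u\in\mathcal U$. These $u$ are initial segments of a single infinite sequence. So the sequences $b(u)$ are initial segments of a single $\eta\in\N^\N$. Each $a(u)$ is an initial segment of $t(u)$, and hence of $\xi$. Thus $(\xi|k,\eta|k)\in T$ for all $k$, contrary to the choice of $\xi$.
\end{proof}

\begin{lemma}\label{no}
If $p[T]=\{0,1\}^\N$, then $E_T$ is not exceptional.
\end{lemma}

\begin{proof}
Suppose that $(K_m)$ is adapted to $E_T$. Define closed subsets of $\Lambda$ by $C_\emptyset=\Lambda$ and, for a nonempty finite binary sequence $t$,
\[
C_t=\Lambda\setminus\bigcup\{O(c_u):u\text{ is admissible and }t(u)=t\}.
\]
For each $d$, the sets $C_t$ with $t\in\{0,1\}^d$ cover $\Lambda$. Indeed, a point outside all of them would belong to $\bigcap_{u\in e}O(c_u)$ for some test $e$, contrary to Lemma \ref{nec}.

So each $w\in\Lambda$ lies in infinitely many $C_t$. By K\"onig's lemma, there is $\xi_w\in\{0,1\}^\N$ such that every initial segment of $\xi_w$ has arbitrarily long extensions $t$ with $w\in C_t$. Since $\xi_w\in p[T]$, we may choose $\eta_w$ with $(\xi_w|k,\eta_w|k)\in T$ for all $k$. For an admissible $u$ of length $k$, put
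\[
X_u=\{w\in C_{t(u)}:\xi_w|k=a(u),\ \eta_w|k=b(u)\}.
\]
No measurability of these sets is needed. Call a pair $(u,V)$ \emph{good} if $u$ is admissible, $V$ is a nonempty open subset of $\Lambda$, and $X_u$ is nonmeager in every nonempty open subset of $V$. Category is taken relative to $\Lambda$. The pair $(\emptyset,\Lambda)$ is good. Since $C_{t(u)}$ is closed,
\begin{equation}\label{inC}
V\subseteq C_{t(u)}\quad\text{for every good pair }(u,V).
\end{equation}

\noindent\textbf{Claim.} If $(u,V)$ is good and an open set $U\subseteq\C^2$ meets $\sigma_u\times V$, then $\sigma_{u'}\times V'\subseteq U$ for some good pair $(u',V')$ with $u'\neq\emptyset$.

\smallskip
\noindent\textit{Proof of Claim.} Choose an open set $U_0\subseteq\C$ meeting $\sigma_u$ and a nonempty open set $V_0\subseteq V$ with $U_0\times V_0\subseteq U$. By the choice of the points $x_r$, for each $\lambda\in\mathcal A$ there is an $r$ with $\lambda_r=\lambda$ and $Q_{ur}\subseteq U_0$.

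Let $k$ be the length of $u$, and let $w\in X_u$. Choose an extension $t$ of $\xi_w|(k+1)$, longer than $t(u)$, with $w\in C_t$. Take $r$ as above for $\lambda=(\xi_w(k+1),\eta_w(k+1),t)$. Then $ur$ is admissible and $w\in X_{ur}$. Thus $X_u$ is covered by the countably many sets $X_{ur}$ with $ur$ admissible and $Q_{ur}\subseteq U_0$. One of them, say $X_{u'}$, is nonmeager in $V_0$.

There is then a nonempty open set $V'\subseteq V_0$ such that $X_{u'}$ is nonmeager in every nonempty open subset of $V'$. Otherwise, by second countability, $X_{u'}$ would be meager in a dense open subset of $V_0$, and hence in $V_0$. The pair $(u',V')$ proves the claim.

\smallskip
Let $F$ be the closure of the union of the sets $\sigma_u\times V$ over all good pairs. By Baire's theorem, $F\cap U\subseteq K_m$ for some $m$ and some open set $U$ meeting $F$. The claim gives a good pair $(u',V')$ with $u'\neq\emptyset$ and $\sigma_{u'}\times V'\subseteq F\cap U\subseteq K_m$. Since $\sigma_{u'}$ is a horizontal segment centered at $c_{u'}$, we obtain $V'\subseteq O(c_{u'})$. But $t(u')\neq\emptyset$, so $O(c_{u'})$ misses $C_{t(u')}$. This contradicts \eqref{inC}.
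\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
A closed set $E$ is exceptional if and only if some $(f_j)$ in the Polish space $\OO(\C^n)^{\N}$ satisfies two conditions. First, $(f_j)$ converges at every point; this condition is coanalytic. Second, a rational open ball $B$ meets $E$ exactly when $(f_j)$ is unbounded on some closed rational ball in $B$; this condition is Borel. Hence the family of exceptional sets is $\Sig$.

Whether $e_k$ is a test for $T$ depends on the membership of finitely many pairs in $T$. The set $E_T$ is the union of a fixed set and those $W(e_k)\times\Delta_k$ for which $e_k$ is a test. Thus $\{T:E_T\cap U\neq\emptyset\}$ is Borel for every open set $U$, and $T\mapsto E_T\times\C^{n-2}$ is a Borel map. By Lemmas \ref{product}, \ref{yes} and \ref{no}, the set $E_T\times\C^{n-2}$ is exceptional if and only if $p[T]\neq\{0,1\}^\N$.
\end{proof}

\begin{remark}\label{nocrit}
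Let $\Phi(E,F,B)$ be any Borel condition on two closed sets and a rational ball. The statement ``for every nonempty closed set $F\subseteq E$ there is a $B$ with $\Phi(E,F,B)$'' defines a coanalytic family of sets $E$. Condition (L2) has this form, and (L1) is Borel. So the exceptional subsets of $\C$ form a coanalytic family. A complete $\Sig$ set is neither coanalytic nor analytic. Consequently, for $n\geq2$, no choice of $\Phi$, even together with further Borel conditions on $E$, characterizes the exceptional sets. The criterion in Theorem \ref{main}(a) asks for one sequence of compact sets satisfying a coanalytic condition, and this is the lowest projective complexity possible.
\end{remark}

\end{document}
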